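# A short proof of the classification of centrally symmetric direction-critical sets in noncentral general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Merchant and Hämäläinen classified the centrally symmetric planar sets that determine the minimum number of directions and have no three points on a line missing the center. We give a short, self-contained proof. If the points are numbered around the center in two natural ways, then the number of the direction of $p+q$ is a label of $p$ plus a label of $q$. This rule reduces the classification to one recurrence and two scalar equations. It also gives the existence and uniqueness of the corresponding allowable sequences.

## 1. Results and previous work

Ungar [8], settling a conjecture of Scott, proved that $N$ noncollinear points in the plane determine at least $2\lfloor N/2\rfloor$ directions. For odd $N$, Jamison and Hill [5, 7] described four infinite families and 102 sporadic sets attaining this bound. Jamison conjectured that every large example belongs to one of the families. He classified the extremal sets in general position, and the odd extremal sets lying on two lines [5, 6].

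A centrally symmetric set is in *noncentral general position* if every line missing the center contains at most two of its points. Fernández-Merchant and Hämäläinen classified the extremal sets of this kind [2, Theorem 4.3].

**Theorem 1.** *Let $P=-P$ be a finite noncollinear subset of $\mathbb R^2$ in noncentral general position, with $2n$ nonzero points. Then $P$ determines at least $2n$ directions. Equality holds if and only if $P\setminus\{0\}$ is linearly equivalent to one of the following:*

- **(a)** *the vertex set of a regular $2n$-gon;*
- **(b)** *a bipencil $\{\pm(x_1,0),\dots,\pm(x_{n-1},0),\pm(0,1)\}$, where $0<x_1<\dots<x_{n-1}$;*
- **(c)** *an exponential cross $\{\pm(\lambda^i,0),\pm(0,\lambda^j):0\le i<d,\ 0\le j<d'\}$, where $\lambda>1$ and $d,d'\ge2$;*
- **(d)** *the tricolumnar array $\{\pm(1,0),\pm(2,0),\dots,\pm(d,0),\pm(0,1),\pm(-1,1)\}$, where $d\ge2$;*
- **(e)** *the set $H\cup\tau H$, where $H=\{\pm(1,0),\pm(0,1),\pm(-1,1)\}$ and $\tau=(1+\sqrt5)/2$.*

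The set (e) is called $(\mathrm Z5,12,6)$ in [2]. Up to a linear map, the coordinates in (d) are those derived in the proof of [2, Theorem 4.8]. The parameters assigned to this array in [2] appear to be misprinted: with the definition displayed there, it is $\mathrm{TC}^*(1,d;0)$.

The same authors proved the following statement about allowable sequences [2, Theorems 3.4 and 4.2]. The definitions are recalled in Section 4.

**Theorem 2.** *Let $t\ge2$ and let $d_1,\dots,d_t$ be positive integers with sum $n$. Up to combinatorial equivalence, there is exactly one centrally symmetric allowable sequence in noncentral general position with $2n$ points, half-period $2n$, and central signature $(d_1,\dots,d_t)$. It is geometrically realizable if and only if all $d_i=1$, or $t=2$, or the signature is, up to cyclic shift, $(d,1,1)$ or $(2,2,2)$.*

The proof in [2] is the only previous one I know. It starts from the equality conditions in Ungar's proof and determines the trajectory of every point through the allowable sequence. It constructs the sequences by inductively inserting points. Four separate coordinate arguments then treat different patterns in the signature. The general-position and two-line cases are quoted from Jamison.

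**What is new.** The theorems are those of [2]. The contribution here is a simpler proof of both, which uses neither Ungar's theorem nor Jamison's theorems.

- One short induction (Lemma 3) replaces the analysis of trajectories.
- One pair of equations, (6) below, replaces the four coordinate arguments. Theorem 1 is proved without allowable sequences.
- One explicit comparison rule, (7) below, replaces the inductive construction.

Several ingredients have precedents. Lemma 3 carries the same information as the switching times in [2, Corollary 3.5], and the idea of turning forced parallelisms into equations is also from [2]. The first count in the lemma is a centrally symmetric version of Ungar's count (see also [1]). The recurrence for affinely regular polygons is classical [3].

## 2. The addition rule

Let $P$ be as in Theorem 1. The line through $0$ and $p$ also contains $-p$, so deleting the origin changes no direction. We therefore assume $0\notin P$.

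Partition $P$ according to the rays from the origin, and list the parts counterclockwise as $R_i$ $(i\in\mathbb Z)$. We call the parts *rays*. If they lie on $t\ge2$ lines, then $R_{i+t}=-R_i$. The list is periodic, and a point is always considered together with a chosen index of its ray. Put $d_i=|R_i|$, so that $d_1+\dots+d_t=n$. Let $v_i$ be the innermost and $u_i$ the outermost point of $R_i$.

Suppose $P$ determines $h$ directions. Number the corresponding *oriented* directions counterclockwise by consecutive integers, continuing periodically, so that a half-turn adds $h$. Let $\delta_i$ be the number of the direction of $R_i$. For
$$p\in R_i,\qquad q\in R_j,\qquad 0<j-i<t,$$
the vector $p+q$ joins the points $-p$ and $q$ of $P$. Let $\sigma(p,q)$ be the number of its direction, taken between $\delta_i$ and $\delta_j$. We need only three properties.

- **(D1)** $\delta_{i+t}=\delta_i+h$, and $\delta_i<\sigma(p,q)<\delta_j$.
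- **(D2)** $\sigma(p,q)$ strictly increases when $p$ moves inward on its ray, or $q$ moves outward on its ray.
- **(D3)** With either argument fixed, $\sigma$ is injective in the other.

The first two are immediate. For the third, if $p+q$ and $p+q'$ are parallel with $q\ne q'$, then $-p,q,q'$ lie on a line missing the origin. The same argument applies with $q$ fixed.

Choose integers $c_i$ with $c_i-c_{i-1}=d_i$. Label the points of $R_i$ by $c_{i-1}+1,\dots,c_i$ in two ways: **the label $a$ increases outward, and the label $b$ increases inward.** Thus
$$a(v_i)=b(u_i)=c_{i-1}+1,\qquad a(u_i)=b(v_i)=c_i,$$
and $a(p)+b(p)=c_{i-1}+c_i+1$ for all $p\in R_i$. Passing from $p\in R_i$ to $-p\in R_{i+t}$ adds $n$ to both labels.

**Lemma 3 (addition rule).** *Properties (D1)–(D3) imply $h\ge2n$. If $h=2n$, then, after a shift in the numbering of the directions,*
$$\delta_i=c_{i-1}+c_i+1,\qquad \sigma(p,q)=b(p)+a(q).\tag{1}$$

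*Proof.* Put $e(p,q)=\sigma(p,q)-b(p)-a(q)$. Moving $p$ one place inward, or $q$ one place outward, raises $b(p)+a(q)$ by exactly $1$ and raises $\sigma(p,q)$ by at least $1$. Hence
$$e(u_i,v_j)\le e(p,q)\le e(v_i,u_j)\qquad(p\in R_i,\ q\in R_j).\tag{2}$$
In particular, $\sigma(v_i,u_{i+1})-\sigma(u_i,v_{i+1})\ge d_i+d_{i+1}-2$. By (D1),
$$\delta_{i+1}-\delta_i\ge d_i+d_{i+1}.$$
Summing over $i=1,\dots,t$ gives $h\ge2n$. If $h=2n$, all these inequalities are equalities, and a shift gives the first formula in (1).

We prove the second formula by induction on $j-i$. Let $x$ range over the points of $R_{i+1},\dots,R_{j-1}$; there are none if $j=i+1$. Both $a(x)$ and $b(x)$ range over $c_i+1,\dots,c_{j-1}$.

By induction, the numbers $\sigma(u_i,x)=b(u_i)+a(x)$ take every integer value strictly between
$$\delta_i=b(u_i)+a(u_i)\quad\text{and}\quad b(u_i)+a(v_j).$$
By (D1) and (D3), $\sigma(u_i,v_j)$ exceeds $\delta_i$ and is none of these values. So $e(u_i,v_j)\ge0$.

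Likewise, the numbers $\sigma(x,u_j)=b(x)+a(u_j)$ take every integer value strictly between
$$b(v_i)+a(u_j)\quad\text{and}\quad \delta_j=b(u_j)+a(u_j).$$
So $e(v_i,u_j)\le0$. Now (2) gives $e(p,q)=0$. ∎

Since $q-p=q+(-p)$, the rule also covers differences. For $p\in R_i$, $q\in R_j$ and $0<j-i<t$,
$$q-p\ \text{ has direction number }\ a(p)+b(q)+n.\tag{3}$$

## 3. Proof of Theorem 1

Lemma 3 gives the lower bound. Assume that $h=2n$.

### Common ratios and the case $t=2$

Let $p,p'$ be consecutive points of $R_i$, and $q,q'$ consecutive points of $R_{i+1}$, with the primed points farther out. By (1), $p+q$ is parallel to $p'+q'$. Therefore $|p'|/|p|=|q'|/|q|$. It follows that

> if all $d_i\ge2$, then the rays are geometric progressions with one common ratio $\lambda>1$.

So if $t=2$, then $P$ is of type (b) when some $d_i=1$, and of type (c) otherwise. From now on, $t\ge3$.

### The innermost points

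We have $\sigma(v_{i-1},v_{i+1})=c_{i-1}+c_i+1=\delta_i$. Hence there are real numbers $k_i$ with
$$v_{i-1}+v_{i+1}=k_iv_i.$$
Adding two consecutive relations gives
$$v_{i-1}+v_{i+2}=(k_i-1)v_i+(k_{i+1}-1)v_{i+1}.\tag{4}$$
If $t=3$, the left side is zero. If $t\ge4$, its direction number is $c_{i-1}+c_{i+1}+1$. This lies strictly between $\delta_i$ and $\delta_{i+1}$, so both coefficients on the right are positive. Thus
$$k_i\ge1,\quad\text{with equality if and only if } t=3.\tag{5}$$

### Every ray has one point

Here we may take $c_i=i$. By (1), the left side of (4) is zero or parallel to $v_i+v_{i+1}$. Hence all the $k_i$ are equal.

The linear map $M$ with $Mv_0=v_1$ and $Mv_1=v_2=k_1v_1-v_0$ therefore satisfies $Mv_i=v_{i+1}$ for all $i$. It has determinant $1$ and finite order. Averaging an inner product over the powers of $M$ gives an inner product for which $M$ is a rotation. Since $P$ is a single orbit of $M$, it is of type (a).

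### Some ray has at least two points

Take any such ray as $R_0$, and put $k=k_1$. Choose coordinates with
$$v_0=(1,0),\qquad v_1=(0,1),\qquad v_2=(-1,k).$$
Write $u_1=\mu v_1$ and $u_2=\nu v_2$, where $\mu,\nu\ge1$.

Let $p=(x,0)$ and $p'=(x',0)$ be consecutive points of $R_0$, with $x<x'$. We have $a(v_2)=a(u_1)+1$ and $b(u_2)=b(v_1)+1$. So (1) and (3) give
$$p+u_1\parallel p'+v_2,\qquad v_1-p'\parallel u_2-p.$$
In coordinates, $(x,\mu)\parallel(x'-1,k)$ and $(-x',1)\parallel(-\nu-x,\nu k)$. That is,
$$x'=1+\frac{kx}{\mu},\qquad kx'=1+\frac{x}{\nu}.\tag{6}$$

*Case 1: some other ray has one point.* We can choose $R_0$ so that $d_1=1$, and then $\mu=1$. At $x=1$, the equations (6) give
$$k(k+1)=1+1/\nu\le2.$$
By (5), this forces $k=\nu=1$ and $t=3$. Thus $d_2=1$, and (6) becomes $x'=x+1$. So $P$ is of type (d).

*Case 2: all $d_i\ge2$.* Then $x'=\lambda x$, and the first equation in (6) reads $(\lambda-k/\mu)x=1$. This determines $x$, so $d_0=2$. Since $R_0$ was arbitrary, all $d_i=2$, and $\mu=\nu=\lambda$. At $x=1$, the equations (6) give $k=\lambda(\lambda-1)$ and $k\lambda^2=\lambda+1$. Hence
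$$0=\lambda^4-\lambda^3-\lambda-1=(\lambda^2+1)(\lambda^2-\lambda-1).$$
So $\lambda=\tau$ and $k=1$. By (5), $t=3$, and $P$ is of type (e).

### The listed sets attain the bound

We check that each set is in noncentral general position and has at most $2n$ directions. Noncentral general position is clear for (a), which lies on a circle, and for (b) and (c), which lie on the two axes.

**(a)** The direction of a chord depends only on the sum of its vertex indices modulo $2n$.

**(b), (c)** Besides the two axis directions, there are the $2(n-1)$ slopes $\pm1/x_i$ in (b), and the $2(d+d'-1)$ slopes $\pm\lambda^{j-i}$ in (c).

**(d)** The nonhorizontal connecting lines have $\Delta x/\Delta y\in\{-d-1,-d,\dots,d\}\cup\{-\tfrac12\}$. With the horizontal direction, this gives $2d+4=2n$ directions. A noncentral collinear triple would need one point from each of the three rows. But lines joining the outer rows meet the middle row at $x=0$ or $x=\pm\frac12$, where there is no point of the set.

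**(e)** The map $\rho(x,y)=(-y,x+y)$ has order $6$ and sends each ray to the next. Up to a power of $\rho$, every oriented direction is that of $(0,1)$, or that of $p+q$ for a pair in the following table. The entries are the ratios $X/Y$, where $p+q=(X,Y)$ and $Y>0$.

| | $q=(0,1)$ | $q=(0,\tau)$ | $q=(-1,1)$ | $q=(-\tau,\tau)$ |
|---|---|---|---|---|
| $p=(1,0)$ | $1$ | $1/\tau$ | $0$ | $-1/\tau^2$ |
| $p=(\tau,0)$ | $\tau$ | $1$ | $1/\tau$ | $0$ |

Since $\rho(\tau,1)=(-1,\tau^2)$, there are at most four orbits of oriented directions. This gives at most $4\cdot6/2=12$ directions.

If there were a noncentral collinear triple, a symmetry of the affinely regular hexagon $H$ would move one of its end points to some $-p$, and the other two into the upper half-plane. This is impossible, because the entries in each row are distinct. ∎

## 4. Proof of Theorem 2

### Definitions

An *allowable sequence* [4] with half-period $h$ is a sequence $(\pi_m)_{m\in\mathbb Z}$ of linear orders on a finite set such that:

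- $\pi_{m+h}$ is the reverse of $\pi_m$;
- *move* $m$, from $\pi_{m-1}$ to $\pi_m$, reverses one or more disjoint blocks of at least two consecutive elements, called *switches*;
- each pair changes order exactly once in any $h$ consecutive moves.

Renaming the points, or shifting or reversing the index $m$, gives a combinatorially equivalent sequence. A sequence is *geometrically realizable* if it arises by projecting a planar set onto a rotating line. In that case the moves correspond to the directions of the set, and the switches to its connecting lines.

A sequence on $2n$ points is *centrally symmetric* if some involution $p\mapsto-p$ reverses every $\pi_m$. The highest $n$ elements of $\pi_m$ form its *upper half*. A switch meeting both halves is a *crossing switch*; by symmetry it is centered. A point $p$ changes halves exactly when it changes order with $-p$, so it lies in exactly one crossing switch per half-period.

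If the crossing switches in a half-period have sizes $2d_1,\dots,2d_t$, the *central signature* is the cyclic sequence $(d_1,\dots,d_t)$. *Noncentral general position* means that all other switches have size two.

### Uniqueness

Let the crossing switches occur at moves $\dots<\delta_0<\delta_1<\cdots$, and let $R_i$ be the set of points entering the upper half at move $\delta_i$. Then $\delta_{i+t}=\delta_i+h$ and $R_{i+t}=-R_i$. For $\delta_i\le m<\delta_i+h$, the set $R_i$ stays in the upper half and keeps its internal order. Call its higher points *outer*. Negation preserves the order from inner to outer.

Let $0<j-i<t$. For $\delta_i\le m<\delta_j$, both $R_i$ and $-R_j$ lie in the upper half. At $m=\delta_i$, the bottom of that half is occupied by $R_i$. At $m=\delta_j-1$, it is occupied by $-R_j$. So for $p\in R_i$ and $q\in R_j$, the point $p$ overtakes $-q$ at a move $\sigma(p,q)$ strictly between $\delta_i$ and $\delta_j$. This is (D1).

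The switch in question is not crossing, so it involves only $p$ and $-q$. This gives (D3). It also gives (D2): the points of $R_i$ overtake $-q$ one at a time, outermost first, and $p$ overtakes the points of $-R_j$ one at a time, innermost first.

When $h=2n$, Lemma 3 therefore determines, from the signature alone, when each point overtakes each other point. This determines every $\pi_m$.

### Existence

Take disjoint sets $R_1,\dots,R_t$ of sizes $d_1,\dots,d_t$, each ordered from inner to outer, together with formal negatives $R_{i+t}=-R_i$. Define $c_i,a,b$ as in Section 2, and put $\delta_i=c_{i-1}+c_i+1$.

Let $U_m$ be the union of the $t$ consecutive rays $R_i$ with $\delta_i\le m<\delta_i+2n$. Order each of these rays from inner to outer. For points $p\in R_i$ and $q\in R_j$ of $U_m$ with $i<j$, follow (3) and declare
$$p<q\iff a(p)+b(q)+n\le m,\tag{7}$$
with $q<p$ otherwise.

*This is a linear order on $U_m$.* It suffices to find a least element in every nonempty $X\subseteq U_m$. Let $p\in X$ minimize $a$, and let $q\in X$ maximize $b$. These are the innermost points of $X$ on the first and last rays that $X$ meets. If those rays coincide, then $p=q$ is least. Otherwise, by (7), $p$ is least if $a(p)+b(q)+n\le m$, and $q$ is least if not.

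Define $\pi_m$ by placing $U_m$ above $-U_m$, with the mirror-image order on $-U_m$. Then $\pi_m$ is centrally symmetric. Also, $\pi_{m+2n}$ is its reverse, because $U_{m+2n}=-U_m$ and passing from $R_i$ to $R_{i+t}$ adds $n$ to each label.

*Each pair changes order once per half-period.* Pairs within $R_i\cup-R_i$ change order exactly at the moves congruent to $\delta_i$ modulo $2n$. Any other pair can be written as $p\in R_i$, $q\in R_j$ with $0<j-i<t$. For such a pair,
$$0<a(q)-a(p)<n,\qquad 0<b(q)-b(p)<n,$$
and the threshold in (7) is
$$m_{pq}=a(p)+b(q)+n=\delta_i+n+\bigl(b(q)-b(p)\bigr)=\delta_j+n-\bigl(a(q)-a(p)\bigr).\tag{8}$$
Thus $\delta_j<m_{pq}<\delta_i+2n$. By the definition of $\pi_m$, we have $p>q$ for $\delta_i\le m<m_{pq}$, and $p<q$ for $m_{pq}\le m\le\delta_i+2n$. So the pair changes order exactly at the moves congruent to $m_{pq}$ modulo $2n$.

*The moves have the required form.* Fix $p\in R_i$. By (8), it changes order with the points of the preceding $t-1$ rays at distinct moves in the open interval $(\delta_i,\delta_i+n)$. It changes order with the points of the following $t-1$ rays at distinct moves in $(\delta_i+n,\delta_i+2n)$. So each move reverses some disjoint sets: pairs, and possibly one set $R_i\cup-R_i$. Each of these sets is a block, since an element lying between two elements that change order must change order with at least one of them.

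Finally, no move is empty. Otherwise, deleting the empty moves would give a centrally symmetric allowable sequence in noncentral general position with $h<2n$. As shown above, such a sequence satisfies (D1)–(D3), which contradicts Lemma 3.

### Realizability

Suppose a planar set realizes the sequence. We first check that the set is centrally symmetric in the geometric sense. Write $\bar p$ for the image of $p$ under the involution.

If $p$ and $q$ lie in different crossing switches of a half-period, then $q$ is off the line $p\bar p$. Symmetric pairs switch in the same move, so $pq\parallel\bar p\bar q$ and $q\bar p\parallel\bar qp$. Hence $p\,q\,\bar p\,\bar q$ is a parallelogram, and the segments $p\bar p$ and $q\bar q$ have the same midpoint. Since $t\ge2$, all these midpoints coincide.

The crossing switches correspond to lines through this center, so the set is in noncentral general position. It has $2n$ directions, and Theorem 1 applies. The sets (a)–(e) have signatures
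$$(1,\dots,1),\qquad(n-1,1),\qquad(d,d'),\qquad(d,1,1),\qquad(2,2,2),$$
which are exactly the signatures listed in Theorem 2. Conversely, by uniqueness, each of these sets realizes the sequence with its signature. ∎
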